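\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\newt}{\mathrm{Newt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\mvol}{\mathrm{MVol}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\BS}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}

\title[The sparse ML degree via regular values]{The maximum likelihood degree of sparse systems via regular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

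\begin{document}

\begin{abstract}
Lindberg, Nicholson, Rodriguez and Wang showed that the maximum likelihood degree of a general sparse polynomial system is the mixed volume of its Lagrange likelihood equations. We give a short proof of their theorem for arbitrary supports. The data vector is chosen to be a regular value of finitely many maps. This one choice makes the solutions simple, keeps them in the torus, and, together with nondegeneracy of the model, verifies Bernstein's criterion.
\end{abstract}

\maketitle

\section{Introduction}

Suppose an experiment with $n$ outcomes is repeated, and outcome $i$ occurs with frequency $u_i$. Maximum likelihood estimation looks for the distribution $x$ in a statistical model at which
\[
u_1\log(x_1)+\cdots+u_n\log(x_n)
\]
is largest. When the model is cut out by polynomials, the number of complex critical points for general data is its \emph{maximum likelihood (ML) degree}. This invariant was introduced in \cite{CHKS,HKS}, and Huh identified it with a signed Euler characteristic for smooth subvarieties of a torus \cite{Huh}.

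Our models are defined by \emph{sparse polynomials}. Fix $n,k\geq 1$ and nonempty finite sets $\AS_1,\dots,\AS_k\subset\ZZ_{\geq0}^n$, and let $F=\langle f_1,\dots,f_k\rangle$ with
\[
f_j=\sum_{\alpha\in\AS_j}c_{j,\alpha}x^\alpha,\qquad c_{j,\alpha}\in\CC^*.
\]
Lindberg, Nicholson, Rodriguez and Wang proved that for general coefficients the ML degree of $F$ is the mixed volume of the associated Lagrange system \cite[Theorem~2.13]{LNRW}. The BKK bound does not give this directly, because the same coefficients occur in several equations. The purpose of this note is to give a simpler proof.

\begin{rem}
A property holds for \emph{general} coefficients, or for \emph{general} data, if it holds on a dense Zariski open subset of the corresponding space. We place no condition on the supports $\AS_j$ or on the relative size of $k$ and $n$.
\end{rem}

The closest earlier work is \cite{LNRW} itself, along with the paper of Breiding, Sottile and Woodcock on Euclidean distance degrees of sparse hypersurfaces \cite{BSW}. Both check Bernstein's criterion on the initial systems, and we do the same. The proof in \cite{LNRW} first shows that the solutions are finite in number and lie in the torus. It then multiplies each $f_j$ by $x_1\cdots x_n$, sorts the faces of the resulting polytope into three types, and excludes them in four lemmas. A comparison of mixed volumes leads back to $F$.

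Two observations remove most of these steps. First, an initial system that retains the data is a fiber of a map between $n$-dimensional varieties. That fiber is finite when the data vector is a regular value, and it is stable under a one-parameter subgroup, so it is empty. Second, for the remaining initial systems it suffices to look at the terms of one fixed weight, and it does no harm if these terms are absent from some equations. Thus we never modify $F$, describe a face of the Lagrange polytopes, or use a property of mixed volumes. The only results we quote are the theorems of Bernstein and Sard. Remark~\ref{rem:credit} records which ideas are borrowed.

Other approaches use more theory. Selyanin, following Esterov, expresses the ML degree of a nondegenerate system as an $e$-Newton number and recovers the formula of \cite{LNRW} from properties of these numbers \cite[\S5.4]{Sel25}; see also \cite{Sel26}. For polynomial objective functions, Lindberg, Monin and Rose prove a mixed volume formula by toric intersection theory, under hypotheses on the supports \cite{LMR}.

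\section{The ML degree of nondegenerate sparse systems}

Introduce multipliers $\lambda=(\lambda_1,\dots,\lambda_k)$, and write $z=(x,\lambda)$ and $T=(\CC^*)^{n+k}$. Differentiating the Lagrangian $\sum_i u_i\log(x_i)-\sum_j\lambda_jf_j$ in $x_i$ and multiplying by $x_i$ gives
\begin{equation}\label{eq:ell}
\ell_i=u_i-\phi_i,\qquad\text{where}\quad
\phi_i=\sum_{j=1}^k\lambda_j\,x_i\frac{\partial f_j}{\partial x_i}
=\sum_{j=1}^k\sum_{\alpha\in\AS_j}\alpha_i\,c_{j,\alpha}\,\lambda_jx^\alpha .
\end{equation}
As in \cite{LNRW}, the \emph{ML system} of $F$ is
\[
\LL(F)=\langle \ell_1,\dots,\ell_n,f_1,\dots,f_k\rangle,
\]
and the \emph{ML degree} of $F$ is the number of its solutions in $\CC^{n+k}$ for general $u\in\CC^n$.

\subsection{Newton polytopes and nondegeneracy}

Let $g$ be a nonzero polynomial in $N$ variables. Its \emph{Newton polytope} $\newt(g)$ is the convex hull of its exponents. Given $w\in\ZZ^N$, the \emph{weight} of a monomial with exponent $\gamma$ is $\langle w,\gamma\rangle$. We write $\val_w(g)$ for the least weight occurring in $g$, and $\init_w(g)$ for the sum of the terms of that weight. The \emph{initial system} $\init_w(G)$ of a system $G$ is formed equation by equation.

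For a system $G=\langle g_1,\dots,g_N\rangle$ in $N$ variables, the \emph{mixed volume} $\mvol(G)$ is the coefficient of $\mu_1\cdots\mu_N$ in the volume of $\mu_1\newt(g_1)+\cdots+\mu_N\newt(g_N)$. By \eqref{eq:ell}, the number $\mvol(\LL(F))$ is the same for all $u\in(\CC^*)^n$.

\begin{theorem}[Bernstein {\cite[Theorem~B]{Ber}}]\label{thm:bernstein}
Let $G$ be a system of $N$ nonzero polynomials in $N$ variables. Suppose that for every nonzero $w\in\ZZ^N$ the system $\init_w(G)$ has no solution in $(\CC^*)^N$. Then the solutions of $G$ in $(\CC^*)^N$ are isolated, and their number, counted with multiplicity, is $\mvol(G)$.
\end{theorem}

A point is a \emph{regular value} of a map if the differential is surjective at every point of its fiber. The fiber may be empty.

\begin{theorem}[Algebraic Sard theorem {\cite[III.10.4 and III.10.7]{Har}}]\label{thm:sard}
Let $Y$ be a smooth complex variety, possibly reducible or empty, and let $\psi\colon Y\to\CC^r$ be a morphism. Then a general point of $\CC^r$ is a regular value of $\psi$.
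\end{theorem}

The genericity we need from $F$ is Khovanskii's condition \cite{Kho77}.

\begin{defn}
The system $F$ is \emph{nondegenerate} if, for every $a\in\ZZ^n$ including $a=0$, the gradients of $\init_a(f_1),\dots,\init_a(f_k)$ are linearly independent at each common zero of these polynomials in $(\CC^*)^n$.
\end{defn}

The next lemma is also classical \cite{Kho77}. We include its proof for completeness.

\begin{lem}\label{lem:nondegenerate}
A general sparse system $F$ is nondegenerate.
\end{lem}

\begin{proof}
The supports $\BS_j\subseteq\AS_j$ of the polynomials $\init_a(f_j)$ do not depend on the coefficients, and there are finitely many possibilities for them. So it is enough to treat a single $a$. Choose $\beta_j\in\BS_j$, put $v_j=c_{j,\beta_j}$, and let $c'$ be the vector of all other coefficients of $F$. Then
\[
\init_a(f_j)=x^{\beta_j}\bigl(v_j-h_j(x,c')\bigr)
\]
for Laurent polynomials $h_j$. The common zeros in $(\CC^*)^n$ form the fiber over $(v,c')$ of the map $(x,c')\mapsto(h(x,c'),c')$. By Theorem~\ref{thm:sard}, a general $(v,c')$ is a regular value, which means that the vectors $\nabla_xh_j$ are independent along this fiber. At these points $\nabla\init_a(f_j)=-x^{\beta_j}\nabla_xh_j$.
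\end{proof}

\subsection{Initial systems and regular values}

Let $F$ be nondegenerate. For each $w\in\ZZ^{n+k}$, including $w=0$, set
\[
Y_w=\{z\in T:\init_w(f_1)=\cdots=\init_w(f_k)=0\}.
\]
By nondegeneracy, $Y_w$ is empty or smooth of pure dimension $(n+k)-k=n$. Let $\phi_i^w$ be the sum of the terms of weight zero in $\phi_i$, and consider
\[
\phi^w=(\phi_1^w,\dots,\phi_n^w)\colon Y_w\longrightarrow\CC^n .
\]
Each $Y_w$ and $\phi^w$ is specified by selecting terms of the $f_j$ and the $\phi_i$, so only finitely many such maps arise. We call $u$ \emph{regular} if it lies in $(\CC^*)^n$ and is a regular value of all of them. By Theorem~\ref{thm:sard}, general data are regular. Since source and target have the same dimension, the fiber of each $\phi^w$ over a regular $u$ is finite.

\begin{lem}\label{lem:initial}
If $F$ is nondegenerate, $u$ is regular and $w\in\ZZ^{n+k}$ is nonzero, then $\init_w(\LL(F))$ has no solution in $T$.
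\end{lem}

\begin{proof}
Suppose $z=(x,\lambda)\in T$ is a solution, and let $m=\min_j\val_w(\lambda_jf_j)$. By \eqref{eq:ell}, every monomial of every $\phi_i$ has weight at least $m$.

If $m\geq0$, then $\init_w(\ell_i)=u_i-\phi_i^w$ for all $i$, so $z$ lies in the finite fiber of $\phi^w$ over $u$. For $t\in\CC^*$, the substitution
\[
z\mapsto(t^{w_1}z_1,\dots,t^{w_{n+k}}z_{n+k})
\]
multiplies a monomial of weight $d$ by $t^d$. It therefore preserves $Y_w$ and leaves $\phi^w$ unchanged. Thus the fiber contains the whole orbit of $z$, which is infinite because $w\neq0$. This is a contradiction.

If $m<0$, let $J=\{j:\val_w(\lambda_jf_j)=m\}$. No term of $\ell_i$ has weight less than $m$, and the terms of weight $m$ add up to
\[
-x_i\sum_{j\in J}\lambda_j\,\frac{\partial\,\init_w(f_j)}{\partial x_i}.
\]
This polynomial is either $\init_w(\ell_i)$ or identically zero. Either way it vanishes at $z$, for every $i$. Hence $\sum_{j\in J}\lambda_j\nabla\init_w(f_j)(x)=0$. Since $z\in Y_w$, the set $J$ is nonempty and each $\lambda_j\neq0$, this contradicts nondegeneracy.
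\end{proof}

The following system, taken from \cite{LNRW}, illustrates both cases.

\begin{ex}
Let $f=2x^4+3y^3-5$, with variables ordered as $(x,y,\lambda)$. Here $\ell_1=u_1-8\lambda x^4$ and $\ell_2=u_2-9\lambda y^3$.

For $w=(-3,-4,12)$ we have $m=0$. The map $\phi^w=(8\lambda x^4,9\lambda y^3)$ sends the surface $Y_w=\{2x^4+3y^3=0\}$ into the line $3u_1+4u_2=0$, and regular data avoid this line.

For $w=(0,1,-1)$ we have $m=-1$. The part of weight $-1$ in $\ell_1$ is $-8\lambda x^4=\init_w(\ell_1)$, while the part of weight $-1$ in $\ell_2$ is zero.
\end{ex}

\subsection{Main result and a consequence}

\begin{theorem}[{Main result, cf.\ \cite[Theorem~2.13]{LNRW}}]\label{thm:main}
If $F$ is nondegenerate and $u$ is regular, then $\LL(F)$ has exactly $\mvol(\LL(F))$ solutions in $\CC^{n+k}$. All of them are simple and lie in $T$. In particular, the ML degree of a general sparse system $F$ equals the mixed volume of $\LL(F)$.
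\end{theorem}

\begin{proof}
By Lemma~\ref{lem:initial} and Theorem~\ref{thm:bernstein}, the system $\LL(F)$ has $\mvol(\LL(F))$ solutions in $T$, counted with multiplicity. It remains to show that every solution $z=(x,\lambda)\in\CC^{n+k}$ lies in $T$ and is simple.

Each $x_i$ is nonzero, since $x_i$ divides $\phi_i$ and $u_i\neq0$. Give weight $1$ to the multipliers that vanish at $z$ and weight $0$ to all other variables, and call this weight vector $w$. Then $\init_w(\LL(F))$ is obtained from $\LL(F)$ by setting those multipliers to zero. Replacing the zero coordinates of $z$ by $1$ therefore gives a solution of $\init_w(\LL(F))$ in $T$. Lemma~\ref{lem:initial} forces $w=0$, so $z\in T$.

A vector in the kernel of the Jacobian of $\LL(F)$ at $z$ is tangent to $Y_0$ and is annihilated by the differential of $\phi^0=(\phi_1,\dots,\phi_n)$. As $u$ is regular, that differential is an isomorphism from the tangent space of $Y_0$ to $\CC^n$. So the kernel is zero and $z$ is simple.

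The last assertion follows because general $F$ are nondegenerate (Lemma~\ref{lem:nondegenerate}) and, for such $F$, general data are regular.
\end{proof}

\begin{rem}\label{rem:credit}
The case $m<0$ of Lemma~\ref{lem:initial} is the smoothness argument of \cite[Lemma~2.10]{LNRW}, adapted so that it applies to $F$ itself. The map $\phi^0$ appears in the proof of \cite[Proposition~2.1]{LNRW}, which follows \cite{HKS}, and generic smoothness is used to obtain simple solutions in \cite{BSW}. Both \cite{BSW} and \cite{LNRW} exploit the homogeneity of initial forms through Euler's relation. Using it to lower a dimension is the standard argument for systems with independent coefficients \cite{Ber}.

What we add is the use of the maps $\phi^w$ for all $w$ at once, which replaces Proposition~2.1 and Lemmas~2.9, 2.11 and~2.12 of \cite{LNRW}. Working with a fixed weight makes their Lemmas~2.3 and~2.7, Proposition~2.5 and the comparison of mixed volumes unnecessary for the theorem.
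\end{rem}

We finish with the dependence on Newton polytopes. The deduction is that of \cite[Corollary~2.16]{LNRW}. The statement also follows from the Euler characteristic formulas in \cite{Huh,Kho78}.

\begin{cor}
The ML degree of a nondegenerate system $F$ depends only on $\newt(f_1),\dots,\newt(f_k)$.
\end{cor}

\begin{proof}
Let $p=x_1\cdots x_n$ and $\hat F=\langle pf_1,\dots,pf_k\rangle$. At a zero of a polynomial $g$ we have $\nabla(pg)=p\nabla g$. Hence $\hat F$ is nondegenerate, and for $u\in(\CC^*)^n$ the map $(x,\lambda)\mapsto(x,\lambda/p)$ is a bijection from the solutions of $\LL(F)$ to those of $\LL(\hat F)$. By Theorem~\ref{thm:main}, the ML degree of $F$ is $\mvol(\LL(\hat F))$. Every exponent of $\hat F$ has positive entries. So by \eqref{eq:ell}, each of the first $n$ Newton polytopes of $\LL(\hat F)$ is the convex hull of the origin and the polytopes $\newt(\lambda_jpf_j)$. These, like the remaining polytopes $\newt(pf_j)$, are determined by the $\newt(f_j)$.
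\end{proof}

\end{document}
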